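\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ch{{\rm ch}}
\newcommand\red{{\rm red}}
\newcommand\rk{{\rm rk}}
\DeclareMathOperator\Proj{Proj}

\numberwithin{equation}{section}

\title{Degrees and irregularities \\
of regular del Pezzo surfaces}
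\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all pairs $(K_X^2, h^1(\cO_X))$, where $X$ is a regular
del Pezzo surface over an arbitrary field. For every pair with
$h^1(\cO_X) \geq 2$, we also determine the fields over which it
occurs. As applications, we obtain optimal bounds for both invariants
in terms of the degree of imperfection, and we characterize the
regular del Pezzo surfaces on which Kodaira vanishing fails.
\end{abstract}

\section{Introduction}
\label{sec:int}

A \emph{regular del Pezzo surface} over a field $k$ is a regular
projective surface $X$ such that $H^0(X,\cO_X) = k$ and
$\omega_X^{-1}$ is ample. Its basic invariants are the \emph{degree}
$d = K_X^2$ and the \emph{irregularity} $q = \dim_k H^1(X,\cO_X)$;
together they amount to the anticanonical Hilbert polynomial.
If $k$ is perfect, then $X$ is smooth, $1 \leq d \leq 9$ and $q = 0$.
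Imperfect fields cannot be avoided in birational geometry, since
the generic fibre of a Mori fibre space is defined over the function
field of the base. Over such a field, $X$ may be geometrically
nonreduced, and both classical restrictions may fail.

Maddock constructed surfaces with $(d,q) = (1,1)$ and $(2,1)$ in
characteristic $2$, thereby answering a question of Koll\'ar and
Schr\"oer (see \cite{Maddock, Schroer}). The geometrically integral
case is now well understood: these surfaces form a bounded family and
have degree at most $9$ \cite{Ta24}, the irregular ones only exist in
characteristic $2$ \cite{BM}, and the geometrically nonnormal ones
are classified in \cite{BT}. In general, Tanaka bounded $d$ in terms
of $[k:k^p]$ in \cite{Ta24}. He recently showed that there is no
absolute bound, by constructing surfaces with
$(d,q) = (3^{n+2}, 1 + 3^{n+1})$ in characteristic $3$; he also
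obtained a weak classification of the irregular surfaces into four
types (see \cite[Thms.~1.2 and 1.4]{Ta26}).

Our main result determines exactly which invariants occur.

\begin{thm}\label{thm:list}
There exists a regular del Pezzo surface of degree $d$ and
irregularity $q$ over some field of characteristic $p > 0$ if and
only if one of the following holds, where $n$ denotes an integer
$\geq 0$:
\begin{enumerate}
\item[{\rm (i)}] $1 \leq d \leq 9$ and $q = 0$.
\item[{\rm (ii)}] $p = 3$ and $(d,q) = (3^{n+1}, 1 + 3^n)$.
\item[{\rm (iii)}] $p = 2$ and $(d,q)$ is one of
\[ (12,0), \quad (16,0), \quad (2^n,1), \quad
(2^{n+1}, 1 + 2^n), \quad (2^{n+2}, 1 + 2^n). \]
\end{enumerate}
\end{thm}

In particular, the irregularity is unbounded in characteristic $2$
as well. Next, we fix the ground field.

\begin{thm}\label{thm:field}
Let $k$ be a field of characteristic $p \in \{2,3\}$.
\begin{enumerate}
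\item[{\rm (i)}] A pair $(d,q)$ from the list for $p$ with $q \geq 2$
occurs over $k$ if and only if
\[ \frac{d^2}{q-1} \leq [k:k^p]. \]
\item[{\rm (ii)}] Assume that $[k:k^p] = p^r$ is finite.
If $r \geq 2$, then the largest irregularity of a regular del Pezzo
surface over $k$ is $1 + p^{r-2}$. If $r \geq 3$, then the largest
degree is $3^{r-1}$ for $p = 3$, and $\max(16,2^r)$ for $p = 2$.
\end{enumerate}
\end{thm}

This has a consequence for del Pezzo fibrations
$g : \mathcal{X} \to B$ between smooth varieties over an
algebraically closed field of characteristic $2$ or $3$.
If $r = \dim(B) \geq 2$, then the generic rank of
$R^1 g_*(\cO_{\mathcal{X}})$ is at most $1 + p^{r-2}$.
By spreading out, equality is attained over an open subset of
$\bA^r$. For example, rank $2$ occurs for fourfolds in both
characteristics.

The integer $d^2/(q-1)$ is the degree of a field extension attached
to $X$. To describe it, we say that a finite morphism $Z \to X$ is a
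\emph{$p$-cover} if, locally on $X$, we have
\[ \cO_Z = \cO_X[y_1,\ldots,y_s]/(y_1^p - g_1, \ldots, y_s^p - g_s) \]
for some $s \geq 1$ and some $g_1,\ldots,g_s \in \cO_X$.
A \emph{plane cover of type $(s,m)$} of a $k$-scheme $X$ is a
$p$-cover of $k$-schemes $P = \bP^2_L \to X$, where $L/k$ is a finite
extension, such that $\Omega_{P/X} \simeq \cO_P(m)^{\oplus s}$.

\begin{thm}\label{thm:cover}
Let $X$ be a projective $k$-scheme such that $H^0(X,\cO_X) = k$,
where $k$ has characteristic $p > 0$.
\begin{enumerate}
\item[{\rm (i)}] $X$ is a regular del Pezzo surface with $q \geq 2$
if and only if it has a plane cover with $(p-1)sm = 2$. Then
$L^p \subset k$ and
\[ [L:k] = p^s d = p^{2s}(q-1). \]
\item[{\rm (ii)}] Assume that $X$ is a regular del Pezzo surface.
Then $H^1(X,N^{-1}) \neq 0$ for some ample invertible sheaf $N$ if
and only if either $q \geq 1$, or $p = 2$ and $X$ has a plane cover
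of type $(1,1)$. In the latter case, $(d,q) = (16,0)$.
\end{enumerate}
\end{thm}

We obtain these covers from the inseparable torsors associated with
a failure of Kodaira vanishing. This method is due to Ekedahl
\cite{Ekedahl}, and was applied to del Pezzo surfaces in
\cite{Maddock}. It divides the irregular surfaces into four numerical
types. In view of \cite[Thm.~1.4]{Ta26}, we claim no novelty for this
division. We give a complete proof, since Theorem \ref{thm:field}
requires the inclusion $L^p \subset k$ also when the cover is built
in two steps. Likewise, the existence part of Theorem
\ref{thm:list} (ii) is due to Tanaka for $n \geq 1$. To our
knowledge, the realization of all the pairs with $q \geq 2$ in
characteristic $2$ and of the pair $(3,2)$, the exact list for
$q = 0$, and Theorems \ref{thm:field} and \ref{thm:cover} (ii)
are new.

The paper is organized as follows. Section \ref{sec:covers} gathers
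preliminary results on $p$-covers, and computes the invariants of
surfaces covered by a plane or a quadric. Theorem \ref{thm:cover} is
proved in Section \ref{sec:kodaira}. Section \ref{sec:zero} treats
the surfaces of irregularity $0$, by combining Noether's formula with
results of \cite{Ta24}. In Section \ref{sec:examples}, we construct
six surfaces from explicit derivations. Section \ref{sec:towers}
presents an operation which multiplies $d$ and $q-1$ by $p$, at the
cost of one new parameter; Theorems \ref{thm:list} and
\ref{thm:field} are deduced there.

\section{Inseparable covers}
\label{sec:covers}

From now on, $k$ is a field of characteristic $p > 0$.
A \emph{surface} is an integral projective $k$-scheme of dimension
$2$. Dimensions, Euler characteristics and intersection numbers on
surfaces are taken over $k$ unless otherwise stated. Numerical
equivalence is denoted by $\equiv$. For a regular del Pezzo surface
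$X$, we set $A = \omega_X^{-1}$ and $\chi = \chi(\cO_X)$.
By Serre duality, we have $\chi = 1 - q$ and $h^1(X,A^{-1}) = q$.

A regular surface $X$ is a local complete intersection over $k$, and
hence has a virtual tangent bundle $T$. The Riemann--Roch theorem
\cite[Cor.~18.3.1]{Fulton} yields
\begin{equation}\label{eqn:rr}
\chi(\cE) = \rk(\cE) \, \chi(\cO_X)
- \frac{1}{2} \, c_1(\cE) \cdot K_X + \ch_2(\cE)
\end{equation}
for any locally free sheaf $\cE$ on $X$, and
\begin{equation}\label{eqn:noether}
12 \, \chi(\cO_X) = \deg \big( (c_1(T)^2 + c_2(T)) \cap [X] \big).
\end{equation}

A $p$-cover $f : Z \to X$ is flat of degree $p^s$, and satisfies
$\cO_Z^p \subset \cO_X$. Let $I_s = \{0,\ldots,p-1\}^s$, and write
$|i| = i_1 + \cdots + i_s$ for $i \in I_s$. The next two lemmas are
standard (see \cite{Ekedahl} and \cite[\S 1]{Maddock}); we include
proofs, as the notation will be used later.

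\begin{lemma}\label{lem:filtration}
Let $f : Z \to X$ be a $p$-cover such that
$\Omega_{Z/X} \simeq N^{\oplus s}$, where $N$ is invertible.
\begin{enumerate}
\item[{\rm (i)}] The sheaf $f^*f_*(\cO_Z)$ has a filtration with
associated graded $\bigoplus_{i \in I_s} N^{|i|}$.
\item[{\rm (ii)}] We have $\omega_{Z/X} \simeq N^{-(p-1)s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\cO_Z$-algebra $\cB = f^*f_*(\cO_Z)$ corresponds to
$Z \times_X Z$. It is locally of the form
$\cO_Z[\eta_1,\ldots,\eta_s]/(\eta_1^p,\ldots,\eta_s^p)$, where the
$\eta_j = y_j \otimes 1 - 1 \otimes y_j$ generate the ideal $\cI$ of
the diagonal. So the associated graded for the $\cI$-adic filtration
is the quotient of the symmetric algebra of
$\cI/\cI^2 = \Omega_{Z/X}$ by the $p$th powers of the elements of
degree $1$. This gives (i).

By base change, $\omega_{Z/X}$ is the restriction to the diagonal of
the $\cB$-module $\cB^{\vee}$. This restriction is dual to the
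annihilator of $\cI$, which is $\cI^{(p-1)s} \simeq N^{(p-1)s}$.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $X$ be a normal Gorenstein surface.
\begin{enumerate}
\item[{\rm (i)}] Let $M$ be an invertible sheaf, and
$\xi \in H^1(X,M^{-1})$ a nonzero class whose Frobenius pull-back
vanishes. Then $\xi$ yields a $p$-cover $f : Z \to X$ of degree $p$,
where $Z$ is a Gorenstein surface and $\Omega_{Z/X} \simeq f^*(M)$.
\item[{\rm (ii)}] If $N$ is ample and $H^1(X,N^{-1}) \neq 0$, then
such a class exists with $M = N^{p^e}$ for some $e \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent $\xi$ by an extension $0 \to \cO_X \to \cE \to M \to 0$.
Choose local sections $z_i$ of $\cE$ which lift generators of $M$,
and write $z_i = u_{ij} z_j + v_{ij}$. A splitting of the Frobenius
pull-back gives regular functions $g_i$ such that
\begin{equation}\label{eqn:glue}
g_i = u_{ij}^p \, g_j + v_{ij}^p.
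\end{equation}
So the algebras $\cO_X[z_i]/(z_i^p - g_i)$ glue to a $p$-cover $Z$,
which is Gorenstein. As $dz_i = u_{ij} \, dz_j$, we have
$\Omega_{Z/X} \simeq f^*(M)$. If some $g_i$ is a $p$th power in
$k(X)$, then so are all of them. Their roots $h_i$ are regular by
normality, and the $z_i - h_i$ split $\cE$, a contradiction.
Thus, $Z$ is integral.

(ii) We have $H^1(X,N^{-p^e}) = 0$ for $e \gg 0$, by Serre duality
and Serre vanishing. So we may take the last nonzero Frobenius
pull-back of a nonzero class.
\end{proof}

We will identify the resulting covers with the help of a result of
Kobayashi--Ochiai type.

\begin{lemma}\label{lem:index}
Let $Z$ be a Gorenstein surface such that
\[ \omega_Z^{-1} \simeq A_1 \otimes \cdots \otimes A_j \otimes
\cO_Z(D), \]
where $j \geq 2$, the $A_i$ are ample invertible sheaves, and $D$ is
an effective Cartier divisor. Then at least one of the following
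holds:
\begin{enumerate}
\item[{\rm (a)}] $Z \simeq \bP^2_L$, where $L = H^0(Z,\cO_Z)$.
\item[{\rm (b)}] $j = 2$, $D = 0$ and $A_1 \equiv A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^{\nu}$ be the normalization of $Z$, let
$L = H^0(Z^{\nu},\cO_{Z^{\nu}})$, and let $W$ be the normalization of
$(Z^{\nu} \otimes_L \bar{L})_{\red}$. The pull-back of $K_Z$ to $W$
is linearly equivalent to $K_W + C$ for an effective Weil divisor
$C$, which may be chosen nonzero unless $Z = Z^{\nu}$ and $Z$ is
geometrically normal over $L$. This follows from the conductor
formula \cite[Prop.~2.3]{Reid} for $Z^{\nu} \to Z$, and from
\cite[Thm.~4.2]{Ta18} for $W \to Z^{\nu}$.

Let $\mu : S \to W$ be the minimal resolution. We compute
intersection numbers on $S$ over $\bar{L}$, and omit pull-backs from
the notation. As $K_S$ is $\mu$-nef, the negativity lemma gives
\begin{equation}\label{eqn:anti}
-K_S \sim A_1 + \cdots + A_j + C',
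\end{equation}
where $C'$ is effective and $\mu_*(C') = C + D$. In particular,
$(K_S + A_1) \cdot A_1 < 0$. Since $A_1$ is nef, $K_S + A_1$ is
negative on some extremal ray of the closed cone of curves, and so is
$K_S$. This ray is spanned by a curve $F$ which is a $(-1)$-curve,
a fibre of a $\bP^1$-bundle structure on $S$, or a line in
$S = \bP^2$. Moreover, $F$ is not contracted by $\mu$, so that
$A_i \cdot F \geq 1$ for all $i$. Hence $K_S \cdot F \leq -2$,
and the first case is excluded.

If $S = \bP^2$, then $S = W$ and the degrees on the right-hand side
of (\ref{eqn:anti}) add up to $3$. When $C \neq 0$, this yields (b).
When $C = 0$, the surface $Z$ is a Severi--Brauer variety over $L$.
As some $A_i$ has degree $1$, we obtain (a).

Finally, let $F$ be a fibre. Intersecting (\ref{eqn:anti}) with $F$
gives $j = 2$, $A_1 \cdot F = A_2 \cdot F = 1$ and $C' \cdot F = 0$.
So $C'$ is a sum of fibres, $-K_S$ is nef and big, and $S$ is a
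Hirzebruch surface. Let $E$ be a section with $E^2 = -e \leq 0$; then
\[ 2 - e = (A_1 + A_2 + C') \cdot E. \]
If $E$ is not contracted by $\mu$, this forces $A_i \cdot E = 1$ and
$C' \cdot E = 0$. Otherwise, $e \geq 2$ and $A_i \cdot E = 0$, so
that $C' \cdot E = 0$ again. In both cases, $C' = 0$ and
$A_1 \equiv A_2$.
\end{proof}

Next, we compute the invariants of a surface from those of a cover.

\begin{proposition}\label{prop:table}
Let $X$ be a projective $k$-scheme with $H^0(X,\cO_X) = k$.
Let $L/k$ be an extension of finite degree $l$, let $P$ be either
$\bP^2_L$ or a smooth quadric in $\bP^3_L$, and let $f : P \to X$ be
a $p$-cover of $k$-schemes with
$\Omega_{P/X} \simeq \cO_P(m)^{\oplus s}$.
Then $L^p \subset k$. In each of the following cases, $X$ is a
regular del Pezzo surface with the indicated invariants:
\[
\begin{array}{c|c|c|c|c}
P & p & (s,m) & d & \chi \\ \hline
\text{plane} & 3 & (1,1) & l/3 & -l/9 \\
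\text{plane} & 2 & (1,2) & l/2 & -l/4 \\
\text{plane} & 2 & (2,1) & l/4 & -l/16 \\
\text{plane} & 2 & (1,1) & 2l & l/8 \\
\text{quadric} & 2 & (1,1) & l & 0
\end{array}
\]
\end{proposition}

\begin{proof}
We have $L^p \subset H^0(X,\cO_X) = k$. Since $f$ is faithfully flat,
$X$ is regular and integral. Write $\omega_P = \cO_P(-\iota)$ and
denote by $h$ the degree of $P$ over $L$; so $(\iota,h) = (3,1)$ or
$(2,2)$. Let $c = (p-1)sm$. By Lemma \ref{lem:filtration} (ii), we
have $f^*(\omega_X^{-1}) \simeq \cO_P(\iota - c)$, which is ample in
all five cases. Thus, $X$ is a del Pezzo surface and
\[ p^s d = l h \, (\iota - c)^2. \]
Apply (\ref{eqn:rr}) to $\cE = f_*(\cO_P)$, for which
$\chi(\cE) = l$. The intersection numbers may be computed after
pulling back by $f$, which multiplies them by $p^s$. In view of
Lemma \ref{lem:filtration} (i), this gives
\[ l = p^s \chi + \frac{l h}{2 p^s}
\sum_{i \in I_s} m|i| \, \big( m|i| + \iota - c \big). \]
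The sum equals $8$, $6$, $10$, $3$, $2$ in the respective cases,
and the table follows.
\end{proof}

\section{Failure of Kodaira vanishing}
\label{sec:kodaira}

In this section, $X$ denotes a regular del Pezzo surface over $k$.

\begin{proposition}\label{prop:structure}
Assume that $H^1(X,N^{-1}) \neq 0$ for some ample invertible sheaf
$N$. Then one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $X$ has a plane cover with $(p-1)sm \in \{1,2\}$.
\item[{\rm (ii)}] $p = 2$, $q = 1$, and there is a $p$-cover
$Z \to X$, where $Z$ is a normal surface such that
$H^1(Z,\cO_Z) = 0$ and $[H^0(Z,\cO_Z):k] = d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:torsor} yields an ample invertible sheaf $M_0$ and a
$p$-cover $Z_0 \to X$ of degree $p$ by a Gorenstein surface.
By Lemma \ref{lem:filtration}, $\omega_{Z_0}^{-1}$ is the pull-back
of $A \otimes M_0^{p-1}$, a product of $p$ ample sheaves.
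If $p \geq 3$, then $Z_0$ is a plane by Lemma \ref{lem:index}.
Hence $p = 3$ and $M_0$ pulls back to $\cO(1)$, so that (i) holds.

We now assume that $p = 2$. Let $Z$ be the normalization of $Z_0$.
The morphism $f : Z \to X$ is flat, since $Z$ is Cohen--Macaulay and
$X$ is regular. So $M = f_*(\cO_Z)/\cO_X$ is invertible. If $y$ lifts
a local generator of $M$, then $y^2$ lies in $k(X)$ and is integral
over $\cO_X$, hence lies in $\cO_X$. Thus, $f$ is a $p$-cover,
$Z$ is Gorenstein, and $\Omega_{Z/X} \simeq f^*(M)$. Also, $M$
contains $\cO_{Z_0}/\cO_X \simeq M_0$, so that $M \simeq M_0(D)$ for
an effective divisor $D$. We may therefore apply Lemma
\ref{lem:index} to
\[ \omega_Z^{-1} \simeq f^* \big( A \otimes M_0(D) \big). \]
If $Z$ is a plane, then $f^*(M)$ has degree $1$ or $2$, and (i)
holds. Otherwise, $M = M_0 \equiv A$, which we assume from now on.

The sheaf $f^*(A^{-1})$ has no nonzero sections, and neither has its
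Serre dual $f^*(M^{-1})$. Hence
\begin{equation}\label{eqn:second}
- h^1 \big( Z,f^*(A^{-1}) \big) =
\chi(A^{-1}) + \chi(M \otimes A^{-1}) = 2 \chi.
\end{equation}
In particular, $\chi \leq 0$.

If $\chi = 0$, then $\chi(\cO_Z) = \chi(M) = d > 0$ by
(\ref{eqn:rr}). But $H^2(Z,\cO_Z) = 0$, and $H^1(Z,\cO_Z)$ is a
vector space over the field $H^0(Z,\cO_Z)$. So this vector space is
zero, and (ii) holds.

If $\chi < 0$, then (\ref{eqn:second}) allows us to apply Lemma
\ref{lem:torsor} to $Z$ and $f^*(A)$. This yields a $p$-cover
$P \to Z$ of degree $2$, where $P$ is a Gorenstein surface and
$\omega_P^{-1}$ is the pull-back of $A \otimes M \otimes A^{2^e}$.
By Lemma \ref{lem:index}, $P$ is a plane, $e = 0$, and both $A$ and
$M$ pull back to $\cO_P(1)$.

It remains to show that the composition $P \to X$ is a plane cover.
Write locally $\cO_P = \cO_Z[z_i]/(z_i^2 - g_i)$ as in the proof of
Lemma \ref{lem:torsor}, where we take for $u_{ij}$ transition
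functions of $A$ on $X$. Since $v_{ij}^2 \in \cO_X$, the relation
(\ref{eqn:glue}) shows that the images $\bar{g}_i$ of the $g_i$ in
$M$ satisfy $\bar{g}_i = u_{ij}^2 \, \bar{g}_j$. So they define a
homomorphism $A^2 \to M$, which must vanish as $M \equiv A$ is ample.
In other words, $g_i \in \cO_X$. Thus, $P \to X$ is a $p$-cover with
local generators $y$, $z_i$. Moreover, $\Omega_{P/X}$ is an extension
of $\Omega_{P/Z} \simeq \cO_P(1)$ by the pull-back of $\Omega_{Z/X}$,
which is $\cO_P(1)$ as well. This extension splits, since
$H^1(P,\cO_P) = 0$. So $P \to X$ is a plane cover of type $(2,1)$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:cover}}.
The solutions of $(p-1)sm = 2$ are the first three rows of the table
in Proposition \ref{prop:table}. In each of them, we have
$d = l/p^s$ and $q - 1 = l/p^{2s} > 0$. The only solution of
$(p-1)sm = 1$ is the fourth row. There $l/8 = \chi = 1 - q$, which
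forces $l = 8$ and $(d,q) = (16,0)$.

Since $h^1(X,A^{-1}) = q$, assertion (i) and the direct implication
in (ii) now follow from Proposition \ref{prop:structure}.
For the converse in (ii), we may take $N = A$ if $q \geq 1$.
If $p = 2$ and $f : P \to X$ is a plane cover of type $(1,1)$, let
$M = f_*(\cO_P)/\cO_X$. Then
$f^*(M) \simeq \Omega_{P/X} \simeq \cO_P(1)$, so that $M$ is ample.
The exact sequence
\[ 0 \longrightarrow M^{-1} \longrightarrow f_* \big( \cO_P(-1) \big)
\longrightarrow \cO_X \longrightarrow 0 \]
gives $H^1(X,M^{-1}) \simeq k$.
\qed

\begin{corollary}\label{cor:necessary}
Assume that $q \geq 1$.
\begin{enumerate}
\item[{\rm (i)}] If $q = 1$, then $p = 2$, and $d$ is a power of $2$
such that $d \leq [k:k^2]$.
\item[{\rm (ii)}] If $q \geq 2$, then $(d,q) = (p^{n+s}, 1 + p^n)$,
where $n \geq 0$ and $(p,s)$ is one of $(3,1)$, $(2,1)$, $(2,2)$.
Moreover, $p^{n+2s} \leq [k:k^p]$.
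\item[{\rm (iii)}] The Frobenius endomorphism of $H^1(X,\cO_X)$ is
zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f : Z \to X$ be the $p$-cover given by either case of
Proposition \ref{prop:structure}, and let $L = H^0(Z,\cO_Z)$.
As $L^p \subset k$, the degree $[L:k]$ is a power of $p$ and is at
most $[k:k^p]$. This implies (i) and (ii). The $p$th power map of
$\cO_X$ factors through $f_*(\cO_Z)$, and $H^1(Z,\cO_Z) = 0$;
this implies (iii).
\end{proof}

\section{Surfaces of irregularity zero}
\label{sec:zero}

We still consider a regular del Pezzo surface $X$ over $k$.
The scheme $X_{\bar{k}}$ is irreducible, and its multiplicity $\tau$
at the generic point is a power of $p$ which only depends on the
extension $k(X)/k$. Denote by $W$ the normalization of
$(X_{\bar{k}})_{\red}$ and by $A_W$ the pull-back of $A$.
Computing $A_W^2$ over $\bar{k}$, we have
\begin{equation}\label{eqn:thick}
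d = \tau \, A_W^2.
\end{equation}

\begin{lemma}\label{lem:divides}
The integer $\tau$ divides $12 \chi$.
\end{lemma}

\begin{proof}
The formula (\ref{eqn:noether}) also holds for the local complete
intersection $X_{\bar{k}}$. Its fundamental cycle is
$\tau \, [(X_{\bar{k}})_{\red}]$, and Chern classes act on Chow
groups with integer coefficients.
\end{proof}

We will use the following part of \cite[\S 4]{Ta24}, which refines
results of \cite{PW} in the regular case.

\begin{theorem}[Tanaka]\label{thm:tanaka}
If $\tau = 1$, then $d \leq 9$. If $\tau > 1$, then $-K_W - A_W$ is
linearly equivalent to a nonzero effective divisor, and one of the
following holds:
\begin{enumerate}
\item[{\rm (i)}] $p = 3$, $W \simeq \bP(1,1,e)$ and $A_W^2 = e$,
where $e \in \{1,3\}$.
\item[{\rm (ii)}] $p = 2$ and $W \simeq \bP(1,1,e)$, where
$e \in \{1,2,4\}$.
\item[{\rm (iii)}] $p = 2$ and $W$ is a Hirzebruch surface.
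\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:zero}
If $q = 0$ and $d \geq 10$, then $p = 2$, $\tau = 4$ and
$d \in \{12,16\}$.
\end{proposition}

\begin{proof}
We may assume $k$ separably closed. Then $W \to X$ is a
homeomorphism, and both surfaces have the same Picard number
(see \cite[\S 2]{Ta18}). By Theorem \ref{thm:tanaka}, we have
$\tau > 1$; also, $\tau$ divides $12$ by Lemma \ref{lem:divides}.
If $p = 3$, then $\tau = 3$ and (\ref{eqn:thick}) gives $d \leq 9$.
So $p = 2$ and $\tau \in \{2,4\}$.

Assume that $W \simeq \bP(1,1,e)$, and let $F$ be the ample generator
of its class group. Then $-K_W \sim (e+2)F$, $F^2 = 1/e$ and
$A_W \sim aeF$ for a positive integer $a$ such that $ae < e+2$.
Thus, $a = 1$ or $(a,e) = (2,1)$, and hence $A_W^2 \in \{1,2,4\}$.
If $W \simeq \bP^1 \times \bP^1$, then $A_W$ has bidegree $(1,1)$,
$(1,2)$ or $(2,1)$, and hence $A_W^2 \in \{2,4\}$. In both cases,
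the assumption $d \geq 10$ forces $\tau = 4$ and $d = 16$.

In the remaining case, $W$ contains a curve of negative
self-intersection. Its image $\Gamma \subset X$ satisfies
$\Gamma^2 < 0$ and $K_X \cdot \Gamma < 0$. By adjunction and
Castelnuovo's criterion (see \cite[\S 27]{Lipman}), $\Gamma$ is the
exceptional curve of the blow-up $X \to X'$ of a closed point on a
regular surface. Then $X'$ is a del Pezzo surface of Picard number
$1$, irregularity $0$ and degree $d' > d$, with the same multiplicity
$\tau$. The previous step, applied to $X'$, gives $d' = 16$ and
$\tau = 4$. So $d$ is a multiple of $4$ such that $10 \leq d < 16$.
\end{proof}

\section{Quotients by derivations}
\label{sec:examples}

As in \cite{Maddock}, our examples are quotients by foliations.
In this section, we take
\[ L = \bF_p(a_1,\ldots,a_r) \supset k = \bF_p(a_1^p,\ldots,a_r^p), \]
where the $a_i$ are indeterminates, so that $l = [L:k] = p^r$.
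Let $S$ be one of the graded rings $L[x_0,x_1,x_2]$ and
$L[x_0,\ldots,x_3]/(x_0 x_1 - x_2 x_3)$, and let $P = \Proj(S)$.
We denote by $\partial_i$ the $k$-derivation of $S$ which extends
$\partial/\partial a_i$ and kills all the $x_j$.

\begin{lemma}\label{lem:quotient}
Let $\delta_1,\ldots,\delta_s$ be commuting $k$-derivations of $S$,
homogeneous of degree $m$, such that $\delta_i^p = 0$ for all $i$.
Assume that the map
\[ \Omega_{P/k} \longrightarrow \cO_P(m)^{\oplus s}, \quad
dy \longmapsto \big( \delta_1(y), \ldots, \delta_s(y) \big) \]
is surjective. Let $R \subset S$ be the common kernel of the
$\delta_i$, and $X = \Proj(R)$. Then $X$ is projective over $k$,
we have $H^0(X,\cO_X) = R \cap L$, and $P \to X$ is a $p$-cover with
$\Omega_{P/X} \simeq \cO_P(m)^{\oplus s}$.
\end{lemma}

\begin{proof}
The graded ring $R$ contains $k$ and $S^p$. So it is a finitely
generated $k$-algebra, $P \to X$ is a finite homeomorphism, and
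$\cO_X$ is the common kernel of the $\delta_i$ in $\cO_P$.
This gives the first two assertions.

Every point of $P$ has a neighborhood $D_+(g)$ on which there are
functions $y_1,\ldots,y_s$ such that the matrix $(\delta_i(y_j))$ is
invertible over $S_g$. So the $S_g$-module $V$ spanned by the
$\delta_i$ has a basis $D_1,\ldots,D_s$, homogeneous of degree $0$,
such that $(D_i(y_j))$ is the identity matrix. Clearly, $V$ is stable
under brackets; by the formulas of Hochschild and Jacobson, it is
also stable under $p$th powers. Since $[D_i,D_j]$ and $D_i^p$ lie in
$V$ and kill $y_1,\ldots,y_s$, they vanish.

Recall that if a derivation $D$ of a ring of characteristic $p$
satisfies $D^p = 0$ and $D(y) = 1$, then the ring is free over the
kernel of $D$, with basis $1,y,\ldots,y^{p-1}$
(see \cite[Thm.~27.3]{Matsumura}). Applying this to $D_1,\ldots,D_s$
in turn, we see that $P \to X$ is a $p$-cover with local generators
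$y_1,\ldots,y_s$. The given surjection factors through
$\Omega_{P/X}$, which is locally free of rank $s$; this yields the
final assertion.
\end{proof}

In each of the next four examples, the equations
$\delta_i(\lambda) = 0$ for $\lambda \in L$ imply that
$\partial_j(\lambda) = 0$ for all $j$, by comparing coefficients.
Thus, $H^0(X,\cO_X) = k$, and Proposition \ref{prop:table} shows that
$X$ is a regular del Pezzo surface and gives its invariants.

\begin{example}\label{ex:two}
Let $r = 2$, let $(p,m) = (3,1)$ or $(2,2)$, and let $P$ be the
plane. Consider the derivation
\[ \delta = x_0^m \, \partial_1 + x_1^m \, \partial_2
+ x_2^{m+1} \frac{\partial}{\partial x_1} \]
of degree $m$. It kills $x_0$ and $x_2$, and $\delta^2$ kills $a_1$
and $x_1$. Moreover, $\delta^2(a_2)$ equals $0$ if $p = 2$, and
$x_2^2$ if $p = 3$. So $\delta^p = 0$ in both cases. The surjectivity
assumption holds, since
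\[ \delta(a_1) = x_0^m, \quad \delta(a_2) = x_1^m, \quad
\delta(x_1/x_2) = x_2^m. \]
As $l = p^2$, we obtain $(d,q) = (p,2)$.
\end{example}

\begin{example}\label{ex:four}
Let $p = 2$, $r = 4$, and let $P$ be the plane. The derivations
\[ \delta_1 = x_0 \partial_1 + x_1 \partial_2 + x_2 \partial_3,
\quad
\delta_2 = x_0 \partial_2 + x_1 \partial_3 + x_2 \partial_4 \]
commute and have square zero. The $2 \times 2$ minors of the matrix
$(\delta_i(a_j))$ include $x_0^2$, $x_1^2 + x_0 x_2$ and $x_2^2$,
which have no common zero. This gives a plane cover of type $(2,1)$
with $l = 16$, and hence $(d,q) = (4,2)$.
\end{example}

\begin{example}\label{ex:eight}
Let $p = 2$, $r = 3$, and let $P$ be the quadric. The derivation
\[ \delta = x_0 \partial_1 + x_1 \partial_2
+ (x_2 + x_3) \partial_3 \]
has square zero, and its three coefficients have no common zero on
$P$. As $l = 8$, we obtain $(d,q) = (8,1)$.
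\end{example}

\begin{example}\label{ex:sixteen}
Let $p = 2$, $r = 3$, and let $P$ be the plane. The derivation
\[ \delta = x_0 \partial_1 + x_1 \partial_2 + x_2 \partial_3 \]
is an analogue of the tautological vector field which defines the
families of abelian varieties in \cite{MB}. It gives a plane cover
$f : P \to X$ of type $(1,1)$ with $l = 8$, and hence
$(d,q) = (16,0)$.

Let $o = (1:0:0) \in P$ and $x = f(o)$. The functions $x_1/x_0$ and
$x_2/x_0$ are killed by $\delta$, and hence lie in $\fm_x$. So the
scheme-theoretic fibre of $f$ at $x$ is the reduced point $o$.
As $f$ is flat of degree $2$, it follows that $[\kappa(x):k] = 4$.
Let $X'$ be the blow-up of $X$ at $x$. By flatness again,
$P' = P \times_X X'$ is the blow-up of $P$ at $o$. The pull-back of
$-K_{X'}$ under the finite morphism $P' \to X'$ is $2H - E$, where
$H$ is the class of a line and $E$ is the exceptional curve.
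This class is ample. Thus, $X'$ is a regular del Pezzo surface with
$(d,q) = (12,0)$.
\end{example}

\begin{remark}\label{rem:maddock}
The inequality $q \geq d(p^2-1)/6$ is stated for all irregular
regular del Pezzo surfaces in the arXiv version of \cite{Maddock}.
It fails for the examples of \cite{Ta26}, and for our surfaces with
invariants $(3,2)$ and $(8,1)$. Its proof uses that $[L:k]$ divides
the degree of a cover of $X$ with field of constants $L$. This holds
when $k(X) \otimes_k L$ is a field, but may fail when $X$ is
geometrically nonreduced. The geometrically integral surface with
$(d,q) = (1,1)$ constructed in \cite{Maddock}, which we use below,
is not affected.
\end{remark}

\section{Towers of torsors}
\label{sec:towers}

An $\alpha_p$-torsor over a regular scheme need not be regular, but
it becomes so after a generic twist. Twists under $\alpha_p$ were
used to improve the singularities of del Pezzo surfaces in
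\cite{Schroer}.

\begin{proposition}\label{prop:tower}
Let $X$ be a regular del Pezzo surface over $k$ with invariants
$(d,q)$, where $q \geq 1$. Then there exists a regular del Pezzo
surface over the rational function field $k(t)$ with invariants
$(pd, 1 + p(q-1))$.
\end{proposition}

\begin{proof}
Choose a nonzero class $\xi \in H^1(X,\cO_X)$, represented by a
cocycle $(v_{ij})$ on an affine open covering. By Corollary
\ref{cor:necessary} (iii), we may write $v_{ij}^p = g_i - g_j$.
Let $V \to X$ be the $\bG_a$-torsor with fibre coordinates $z_i$ such
that $z_i - z_j = v_{ij}$. Then the $z_i^p - g_i$ glue to a dominant
morphism $t : V \to \bA^1_k$. Its generic fibre $X'$ is regular and
integral, since so is $V$.

The projection $f : X' \to X_{k(t)}$ is given locally by
$z_i^p = g_i + t$. So it is a $p$-cover of degree $p$ with trivial
sheaf of relative differentials. By Lemma \ref{lem:filtration},
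$\omega_{X'}^{-1}$ is the pull-back of $A$; it is ample, and has
self-intersection $pd$ over $k(t)$. Also, the degree in $z_i$ defines
a filtration of $f_*(\cO_{X'})$ with $p$ trivial quotients of rank
$1$. Hence the Euler characteristic of $\cO_{X'}$ over $k(t)$ is
$p(1-q)$.

It remains to check that $H^0(X',\cO_{X'}) = k(t)$. Otherwise, there
is a global function of degree $j$ in the $z_i$, where
$1 \leq j \leq p-1$. Write it as
$b z_i^j + b_i z_i^{j-1} + \cdots$, where the leading coefficient is
a global function on $X_{k(t)}$, so that $b \in k(t)^{\times}$.
Comparing two charts gives $b_{i'} - b_i = j b \, v_{ii'}$.
So $jb\,\xi = 0$ in $H^1(X,\cO_X) \otimes_k k(t)$, a contradiction.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:list}}.
The conditions are necessary by Corollary \ref{cor:necessary} and
Proposition \ref{prop:zero}. The pairs in (i) are realized by smooth
surfaces, and $(12,0)$, $(16,0)$ by Example \ref{ex:sixteen}.
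By Proposition \ref{prop:tower}, it suffices to realize each of the
four infinite series for $n = 0$. The pair $(1,1)$ is given by
\cite[Main Theorem (1)]{Maddock}, the pairs $(3,2)$ and $(2,2)$ by
Example \ref{ex:two}, and $(4,2)$ by Example \ref{ex:four}.
\qed

\begin{lemma}\label{lem:field}
Every pair $(d,q)$ which occurs over $k_0 = \bF_p(t_1,\ldots,t_r)$
occurs over any field $k$ of characteristic $p$ such that
$[k:k^p] \geq p^r$.
\end{lemma}

\begin{proof}
A choice of $r$ elements of $k$ which are $p$-independent makes $k$
a separable extension of $k_0$ (see \cite[\S 26]{Matsumura}).
Given a regular del Pezzo surface $X$ over $k_0$, the projection
$X_k \to X$ is therefore flat with regular fibres. So $X_k$ is
regular. Ampleness, the degree and the dimensions of the cohomology
groups are preserved by field extensions.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:field}}.
(i) Write $(d,q) = (p^{n+s}, 1 + p^n)$, so that
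$d^2/(q-1) = p^{n+2s}$. The inequality is necessary by Corollary
\ref{cor:necessary} (ii). Conversely, Examples \ref{ex:two} and
\ref{ex:four} realize $(p^s,2)$ over a field of rational functions in
$2s$ variables over $\bF_p$. Applying Proposition \ref{prop:tower}
$n$ times, we realize $(d,q)$ over such a field in $n + 2s$
variables. We conclude by Lemma \ref{lem:field}.

(ii) The assertion on the irregularity follows from (i). Also by (i),
the largest degree of a surface with $q \geq 2$ is $p^{r-1}$.
This settles the case where $p = 3$, since the other surfaces have
degree at most $9 \leq 3^{r-1}$.

Let $p = 2$. The surfaces with $q = 0$ have degree at most $16$, and
those with $q = 1$ have degree at most $2^r$ by Corollary
\ref{cor:necessary} (i). In view of Lemma \ref{lem:field}, the first
bound is attained by Example \ref{ex:sixteen}, and the second one by
applying Proposition \ref{prop:tower} $r - 3$ times to Example
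\ref{ex:eight}.
\qed

\begin{remark}\label{rem:small}
The above proof also shows that for $n \geq 3$, the pair $(2^n,1)$
occurs over a field $k$ of characteristic $2$ if and only if
$2^n \leq [k:k^2]$. We have not determined the least degree of
imperfection needed for the five pairs $(1,1)$, $(2,1)$, $(4,1)$,
$(12,0)$ and $(16,0)$.
\end{remark}

\end{document}
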